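\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Maximizing the number of matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\perf}{\mathrm{pm}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}\,}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Which graphs with $n$ vertices and $m$ edges have the most perfect matchings, and which have the most matchings in total? The standard upper bounds, which descend from Br\'egman's theorem, are attained by unions of complete bipartite graphs. They cannot be sharp for $m>n^2/4$, and in that range even the order of magnitude of the two maxima was not known.

We determine both maxima up to a constant factor for all $m\ge(1/4+\epsilon)n^2$. Our upper bounds are explicit, and every Tur\'an graph $T_r(n)$ with $r\ge3$ attains them asymptotically. We also decide when the Tur\'an graph beats all of its competitors: for large $n$ and $3\le r\le n/2$, it is the unique extremal graph, for either problem, if and only if $r$ divides $n$.
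\end{abstract}

\section{Introduction}

A \emph{matching} in a graph is a set of pairwise disjoint edges, and it is \emph{perfect} if it covers every vertex. We write $\perf(G)$ for the number of perfect matchings of $G$, and $M(G)$ for the number of all its matchings, including the empty one. Both quantities have been studied in several fields. The first generalizes the permanent of a $(0,1)$-matrix. The second is a partition function of the monomer--dimer model \cite{HL}, and chemists know it as the \emph{Hosoya index} \cite{Hos}.

Extremal questions about these counts go back to Minc's conjecture on permanents, which was proved by Br\'egman \cite{Br}. Kahn and Lov\'asz extended Br\'egman's bound to all graphs (see Alon and Friedland \cite{AF}). This settles the problem of maximizing $\perf(G)$ in terms of the degrees whenever a union of balanced complete bipartite graphs has those degrees. Davies, Jenssen, Perkins and Roberts \cite{DJPR} proved that unions of $K_{d,d}$ also maximize $M(G)$ among $d$-regular graphs.

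Much less is known when we prescribe only the numbers of vertices and edges, $n$ and $m$. The problem of maximizing $\perf(G)$ in this setting was taken up by Gross, Kahl and Saccoman \cite{GKS}, and by Aaghabali, Akbari, Friedland, Markstr\"om and Tajfirouz \cite{AAFMT}. They solved it when there is an almost regular union of balanced complete bipartite graphs with the given parameters, which forces $m\le n^2/4$. Above that threshold, the known cases were complete graphs with a matching removed \cite{GKS}, and a computer search for $n\le10$ \cite{AAFMT}. For dense graphs of average degree $D=2m/n$, the general upper bound of \cite{AAFMT} is
\begin{equation}\label{eq:old}
\perf(G)\ \le\ (1+o(1))\,(2\pi D)^{n/(4D)}\,(D/e)^{n/2}.
\end{equation}
The corresponding problem for $M(G)$ has a large literature (see the survey \cite{WG}), but exact results mostly concern very sparse graphs, such as connected graphs with at most $n+2$ edges \cite{KM}.

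One source of difficulty is that beyond $m=n^2/4$ the degrees say too little. As we will see, the numbers of matchings in two dense regular graphs of the same degree are sensitive to their short cycles, which a bound in terms of degrees does not detect. In this paper we work with the complement instead, and prove a sharp inequality for its matching polynomial which needs no regularity assumption. To state the consequences, put $D=2m/n$ and $\rho=(n-D)/D$, and define
\begin{equation}\label{eq:B}
\begin{split}
B_0(n,m)&=\sqrt2\,(1-\rho)^{-1/(2\rho)}\,(D/e)^{n/2},\\
B_t(n,m)&=\tfrac12B_0(n,m)\exp\Big(\frac{tn}{\sqrt D}-\frac{t^2n}{4D}\Big)\qquad(t\ge1).
\end{split}
\end{equation}
The \emph{Tur\'an graph} $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose parts are as equal as possible. In all statements about perfect matchings, $n$ is even.

\begin{theorem}\label{thm:asymp}
Fix $\epsilon>0$. The following hold as $n\to\infty$, uniformly for $(1/4+\epsilon)n^2\le m\le\binom n2$.
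\begin{description}
\item[(i)] Every graph $G$ with $n$ vertices and $m$ edges has
\[
\perf(G)\le(1+o(1))B_0(n,m)\qquad\text{and}\qquad M(G)\le(1+o(1))B_1(n,m).
\]
\item[(ii)] The maxima of $\perf(G)$ and $M(G)$ over these graphs are $\Theta(B_0(n,m))$ and $\Theta(B_1(n,m))$, with constants depending only on $\epsilon$.
\item[(iii)] If $G=T_r(n)$ with $3\le r\le n$, then both bounds in (i) are asymptotic equalities.
\end{description}
\end{theorem}

\noindent\textbf{Remark.}\, The maximum number of perfect matchings is therefore $\Theta((D/e)^{n/2})$. The factor $(2\pi D)^{n/(4D)}$ in \eqref{eq:old}, which always exceeds $n^{1/4}$, can be replaced by a constant.

\medskip

Part (iii) says that Tur\'an graphs are asymptotically optimal, and it is natural to ask whether they are exactly so. For spanning trees this is true without any restriction, by results of Cheng \cite{Ch} and of Petingi and Rodriguez \cite{PR}. For matchings, the answer turns out to depend on divisibility.

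\begin{theorem}\label{thm:exact}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and $3\le r\le n/2$. The Tur\'an graph $T_r(n)$ has more matchings than every other graph of the same order and size if and only if $r$ divides $n$. The same is true for perfect matchings.
\end{theorem}

Some lower bound on $n$ is needed, since $T_3(6)$ is tied with an irregular graph for the number of perfect matchings \cite{AAFMT}. When $r$ does not divide $n$, we prove more than the failure of uniqueness. In all residue classes but one, the Tur\'an graph is not extremal at all.

\begin{proposition}\label{prop:fail}
Let $n\ge24$ and $3\le r\le n/2$, and write $n=ra+b$ with $0\le b<r$.
\begin{description}
\item[(i)] If $b\ge1$, then some graph not isomorphic to $T_r(n)$ has the same order, and the same number of $k$-edge matchings for every $k$.
\item[(ii)] If $1\le b\le r-2$, then some graph of the same order and size as $T_r(n)$ has strictly more matchings, and strictly more perfect matchings.
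\end{description}
\end{proposition}

Let us comment on related work. The closest result is due to McKay and Wanless \cite{MW}. They showed that if $k\mid n$ and $n\ge5k$, then among $(0,1)$-matrices of order $n$ with exactly $k$ zeros in every row and column, the permanent is largest when the zeros form square blocks. We follow them in writing the count as an integral of the matching polynomial of the complement, and comparing integrands. For \emph{regular} graphs, the comparison with cliques that we need appears in Borb\'enyi and Csikv\'ari \cite{BC}, and follows from a containment of path trees. That containment is lost when only the number of edges is given, and the main new ingredient here is an inequality which replaces it. We prove it by bounding a logarithmic derivative, as in the occupancy method of \cite{DJPR}. It is related in spirit to lower bounds on the number of paths and trees in graphs of given average degree \cite{MV}. Finally, the opposite problem, of minimizing the number of matchings for given $n$ and $m$, was solved by Keough and Radcliffe \cite{KR}.

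\medskip

Section \ref{sec:prelim} collects the standard tools. Section \ref{sec:ineq} proves our inequality for the matching polynomial, and Section \ref{sec:asymp} derives Theorem \ref{thm:asymp} from it. In Section \ref{sec:exact} we sharpen the argument to obtain Theorem \ref{thm:exact}, and prove Proposition \ref{prop:fail}. We end with some open problems. Two routine calculations are left to the appendix.

\section{Preliminaries}\label{sec:prelim}

All logarithms are natural. Let $N_k(G)$ be the number of $k$-edge matchings of $G$. For graphs $G$ and $H$ on $n$ vertices, define
\[
W_t(G)=\sum_kN_k(G)\,t^{n-2k},\qquad Z_H(z)=\sum_kN_k(H)(-z)^k,\qquad \mu(H,x)=x^nZ_H(x^{-2}).
\]
Thus $W_0(G)=\perf(G)$ and $W_1(G)=M(G)$, while $\mu(H,x)$ is the \emph{matching polynomial} of $H$. We use two classical results.

\begin{fact}[Kahn and Lov\'asz; see \cite{AF}]\label{fact:KL}
If $G$ has no isolated vertices, then $\perf(G)\le\prod_v(d_G(v)!)^{1/(2d_G(v))}$.
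\end{fact}

\begin{fact}[Heilmann and Lieb \cite{HL}]\label{fact:HL}
If $H$ has maximum degree at most $\Delta$, then all zeros of $\mu(H,x)$ are real and lie in $[-2\sqrt\Delta,2\sqrt\Delta]$.
\end{fact}

Next we recall Godsil's duality \cite{Go}. Let $\phi$ be the standard normal density, and let $H$ be the complement of $G$. Inclusion--exclusion over the edges of $H$ gives $W_t(G)=\sum_j(-1)^jN_j(H)W_t(K_{n-2j})$. The formula for Gaussian moments gives $W_t(K_n)=\int x^n\phi(x-t)\,dx$. Hence
\begin{equation}\label{eq:dual}
W_t(G)=\int_{-\infty}^\infty\mu(H,x)\phi(x-t)\,dx=\int_0^\infty\mu(H,x)\kappa_t(x)\,dx,
\end{equation}
where $\kappa_t(x)=\phi(x-t)+(-1)^n\phi(x+t)$. Note that $\kappa_t(x)\ge0$ for $t,x\ge0$.

Splitting matchings according to the edge which covers $v$, we get $Z_H=Z_{H-v}-z\sum_{u\sim v}Z_{H-v-u}$. So the ratios $R_H(v)=Z_{H-v}(z)/Z_H(z)$ satisfy
\begin{equation}\label{eq:rec}
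R_H(v)=\Big(1-z\sum_{u\sim v}R_{H-v}(u)\Big)^{-1}.
\end{equation}
Suppose that $H$ has maximum degree at most $\Delta$, that $z\ge0$, and that $z\Delta\le\theta/(1+\theta)^2$ for some $\theta\in[0,1]$. Then induction on the number of vertices shows that
\begin{equation}\label{eq:Rbound}
Z_H(z)>0\qquad\text{and}\qquad 1\le R_H(v)\le1+\theta.
\end{equation}
Counting matchings with a marked uncovered vertex, we also have, for $z=x^{-2}$,
\begin{equation}\label{eq:logder}
\sum_vR_H(v)\ =\ \frac{x\mu'(H,x)}{\mu(H,x)}\ =\ n-2z\,\frac{Z_H'(z)}{Z_H(z)}.
\end{equation}

Finally, we need some standard properties of the semicircle law of variance $s$ (see, e.g., \cite{AGZ}). It is supported on $[-2\sqrt s,2\sqrt s]$, and for $s=0$ it is the point mass at $0$. Let $U_s(\xi)$ be the expectation of $\log|\xi-X|$ when $X$ has this law. Its Stieltjes transform is
\[
h_s(\xi)=\frac{2}{\xi+\sqrt{\xi^2-4s}}\qquad(\xi>2\sqrt s).
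\]
The function $U_s$ is continuous on $(0,\infty)$, and also at $0$ if $s>0$. Its derivative is $\xi/(2s)$ on $(0,2\sqrt s)$, and $h_s(\xi)$ on $(2\sqrt s,\infty)$.

\section{An inequality for the matching polynomial}\label{sec:ineq}

In this section we show that, for a given average degree $d$, disjoint cliques maximize $Z_H(z)$. As $d$ need not be an integer, we first interpolate between cliques. For real $d\ge0$ and $0\le zd<1/4$, define $\alpha_i=\alpha_i(d,z)$ by
\[
\alpha_i=1\quad(i>d),\qquad\qquad\alpha_i=\frac1{1-z(d-i)\alpha_{i+1}}\quad(0\le i\le d),
\]
and let
\[
\Phi_d(z)=\exp\Big(-\int_0^z\frac{\alpha_0(d,y)-1}{2y}\,dy\Big).
\]
If $d$ is an integer, then \eqref{eq:rec} shows that $\alpha_0=R_{K_{d+1}}(v)$, and \eqref{eq:logder} gives
\begin{equation}\label{eq:clique}
Z_{K_{d+1}}(z)=\Phi_d(z)^{d+1}.
\end{equation}

\begin{proposition}\label{prop:key}
For every $0<\eta<1/4$ there is $z_0>0$ such that the following holds for $0<z\le z_0$. Let $H$ have $n$ vertices, average degree $d$, and maximum degree at most $(1/4-\eta)/z$. Then
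\[
0<Z_H(z)\le\Phi_d(z)^n.
\]
If $d$ is an integer and $H$ is not a disjoint union of copies of $K_{d+1}$, then $Z_H(z)\le e^{-z^3/6}\,\Phi_d(z)^n$.
\end{proposition}

\subsection{Structure of proof}

Let $\Delta=(1/4-\eta)/z$, and define $\theta\in(0,1)$ by $\theta/(1+\theta)^2=1/4-\eta$. Then $z(1+\theta)^2=\theta/\Delta$. By \eqref{eq:Rbound}, all ratios $R$ of subgraphs of $H$ lie in $[1,1+\theta]$, and the same induction applies to the $\alpha_i$. Constants hidden by the $O$-notation in this section depend only on $\eta$.

Let $\ell=\lfloor d\rfloor$, and let $\delta(v)=d_H(v)-d$, so that $\sum_v\delta(v)=0$. Write $\mathcal P_i$ for the set of sequences $P=(v_0,\dots,v_i)$ of distinct vertices which form a path in $H$. For such a path, put
\[
R(P)=R_{H-v_0-\dots-v_{i-1}}(v_i),
\]
and let $\nu(P)$ be the number of $j<i$ for which $v_j$ is \emph{not} adjacent to $v_i$. Then $P$ has exactly $d-i+\delta(v_i)+\nu(P)$ extensions to a member of $\mathcal P_{i+1}$. We will follow five sums, each taken over $P\in\mathcal P_i$:
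\begin{gather*}
F_i=\sum\big(R(P)-\alpha_i\big),\qquad S_i=\sum\delta(v_i),\qquad C_i=\sum\nu(P),\\
Q_i=\sum\delta(v_0)\delta(v_i),\qquad E_i=\sum\delta(v_0)\nu(P).
\end{gather*}
Our goal is to show that $F_0\ge0$. The terms $C_i$ are nonnegative, and measure the failure of $H$ to be a union of cliques. The terms $S_i$ come from irregularity and can have either sign, so the work lies in bounding a suitable combination of them. Define the weights
\[
w_i=\alpha_{i+1}\prod_{j=0}^i\big(z\alpha_j^2\big)\qquad(0\le i\le\ell),
\]
and set $u_j=0$ for $j\ge\ell$, and $u_j=w_{j+1}+(d-j-1)u_{j+1}$ for $0\le j<\ell$. The proof consists of four claims.

\begin{description}
\item[Claim 1.] $F_0\ge\sum_{i=0}^\ell w_i(S_i+C_i)$.
\item[Claim 2.] $\sum_{i=0}^\ell w_iS_i=\sum_ju_j(Q_j+E_j)$. Moreover, $u_{j+1}\le\frac\theta\Delta u_j$ for all $j$, and $u_j\le\frac{w_j}{(1-\theta)\Delta}$ for $j\le\ell$.
\item[Claim 3.] $\sum_ju_jE_j\ge-\frac12\sum_{i=0}^\ell w_iC_i-O(z)\,u_0\|\delta\|_2^2$.
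\item[Claim 4.] $\sum_ju_jQ_j\ge(1-\theta-O(z))\,u_0\|\delta\|_2^2$.
\end{description}

\pf{Proof of Proposition \ref{prop:key}}
For small $z$, the claims combine to give
\[
F_0\ \ge\ \frac12\sum_{i=0}^\ell w_iC_i+\frac{1-\theta}2\,u_0\|\delta\|_2^2\ \ge\ 0.
\]
Suppose in addition that $d$ is an integer and $H$ is not a union of copies of $K_{d+1}$. Then $d\ge1$. If $H$ is irregular, then $\|\delta\|_2^2\ge1$ and $u_0\ge w_1\ge z^2$. If $H$ is regular, then it contains an induced path on three vertices, so $d\ge2$, $C_2\ge2$ and $w_2\ge z^3$. In both cases $F_0\ge z^3$ for small $z$.

By \eqref{eq:logder} and the definition of $\Phi_d$, the derivative of $\log(\Phi_d^n/Z_H)$ at $z$ is $F_0/(2z)$. Our hypothesis remains true when $z$ decreases, so we may integrate from $0$ to obtain both inequalities. \done

\subsection{Details of proof}

\pf{Proof of Claim 1}
Let $P\in\mathcal P_i$ with $i\le\ell$. By \eqref{eq:rec}, $R(P)=(1-z\sum_{P'}R(P'))^{-1}$, where $P'$ runs over the extensions of $P$. The function $1/(1-y)$ is convex for $y<1$, so it lies above its tangent at $y=z(d-i)\alpha_{i+1}$. Therefore
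\begin{align*}
R(P)-\alpha_i&\ge z\alpha_i^2\Big(\sum_{P'}R(P')-(d-i)\alpha_{i+1}\Big)\\
&=z\alpha_i^2\Big(\sum_{P'}\big(R(P')-\alpha_{i+1}\big)+\alpha_{i+1}\big(\delta(v_i)+\nu(P)\big)\Big).
\end{align*}
Summing over $P$ gives $F_i\ge z\alpha_i^2\big(F_{i+1}+\alpha_{i+1}(S_i+C_i)\big)$. Iterate this for $i=0,\dots,\ell$, and note that $F_{\ell+1}\ge0$ because $\alpha_{\ell+1}=1$. \done

\pf{Proof of Claim 2}
Reversing paths shows that $S_i$ is also the sum of $\delta(v_0)$ over $\mathcal P_i$. Counting extensions, we then find
\[
S_{j+1}=(d-j)S_j+Q_j+E_j.
\]
Since $S_0=0$ and $u_\ell=0$, summation by parts gives
\[
\sum_{j=0}^{\ell-1}u_j(Q_j+E_j)=\sum_{i=1}^\ell\big(u_{i-1}-(d-i)u_i\big)S_i=\sum_{i=0}^\ell w_iS_i.
\]

Next, $w_{i+1}/w_i=z\alpha_{i+1}\alpha_{i+2}\le\theta/\Delta$. The inequality $u_{j+1}\le\frac\theta\Delta u_j$ is trivial for $j\ge\ell-1$. For smaller $j$ it follows by downward induction:
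\[
u_{j+1}=w_{j+2}+(d-j-2)u_{j+2}\le\frac\theta\Delta\big(w_{j+1}+(d-j-1)u_{j+1}\big)=\frac\theta\Delta u_j.
\]
Finally, for $j<\ell$ we use $d\le\Delta$ to get $u_j\le w_{j+1}+\theta u_j\le w_j/\Delta+\theta u_j$, which is the last assertion. \done

\pf{Proof of Claim 3}
Let $K=(1-\theta)\Delta/2$. Every real $\delta$ satisfies $\delta\ge-K-\delta^2/K$. Also $\nu(P)\le j$ for $P\in\mathcal P_j$, and at most $\Delta^j$ such paths start at any given vertex. Hence
\[
E_j\ge-KC_j-j\Delta^j\|\delta\|_2^2/K.
\]
By Claim 2, $u_jK\le w_j/2$ and $u_j\Delta^j\le\theta^ju_0$. The claim follows, since $\sum_jj\theta^j=O(1)$ and $1/K=O(z)$. \done

\pf{Proof of Claim 4}
Let $A$ be the adjacency matrix of $H$. Then $\delta^TA^j\delta$ is the sum of $\delta(v_0)\delta(v_j)$ over all \emph{walks} of length $j$. At most $j^2\Delta^{j-1}$ such walks from a given vertex fail to be paths, because a repeated vertex forces one step. The set of these walks is closed under reversal, and $|\delta(v_0)\delta(v_j)|\le(\delta(v_0)^2+\delta(v_j)^2)/2$. So
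\[
Q_j\ge\delta^TA^j\delta-j^2\Delta^{j-1}\|\delta\|_2^2.
\]
After multiplication by $u_j$, the error terms sum to $O(z)u_0\|\delta\|_2^2$.

Every eigenvalue $\lambda$ of $A$ has $|\lambda|\le\Delta$. By Claim 2, for each $k\ge0$,
\[
u_{2k}\lambda^{2k}+u_{2k+1}\lambda^{2k+1}\ge(1-\theta)u_{2k}\lambda^{2k}\ge0.
\]
Thus every eigenvalue of $\sum_ju_jA^j$ is at least $(1-\theta)u_0$, which completes the proof. \done

\section{Asymptotic result}\label{sec:asymp}

\subsection{Structure of asymptotic argument}

We argue along sequences of graphs $G$ with $n\to\infty$ vertices and $m\ge(1/4+\epsilon)n^2$ edges. We always write $D$ for the average degree of $G$, $H$ for its complement, and $d=n-1-D$ for the average degree of $H$. Every sequence has a subsequence along which $d/n$ converges. So it suffices to prove our results under the assumption that
\[
d/n\to\sigma\in[0,1/2).
\]
Since $4\sigma(1-\sigma)<1$, we can fix constants $0<\gamma<1$ and $\xi_0$, depending only on $\sigma$, with
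\[
2\sqrt{\sigma+2\gamma}\ <\ \xi_0\ <\ (1-\sigma)^{-1/2}.
\]
Put $x_0=\xi_0\sqrt n$. The parameter $t$ is either $0$ (with $n$ even) or lies in $[1,2]$, and we abbreviate $B_t=B_t(n,m)$. We call $G$ \emph{nearly regular} if all but $o(n)$ of its vertices have degree $D+o(n)$.

The plan is to split the integral \eqref{eq:dual} at $x_0$. Beyond this point Proposition \ref{prop:key} bounds the integrand, and the resulting integral is evaluated by Laplace's method. That calculation is routine, and is carried out in the appendix.

\begin{lemma}\label{lem:outer}
We have
\[
\int_{x_0}^\infty x^n\,\Phi_d(x^{-2})^n\,\kappa_t(x)\,dx=(1+o(1))B_t.
\]
The same holds if the upper limit is replaced by $2\sqrt n$.
\end{lemma}

Below $x_0$ the matching polynomial oscillates, but its contribution is negligible.

\begin{lemma}\label{lem:inner}
If $G$ is nearly regular, then $\int_0^{x_0}|\mu(H,x)|\,\kappa_t(x)\,dx\le e^{-\Omega(n)}B_t$.
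\end{lemma}

Suppose that $G$ has minimum degree at least $D-2\gamma n$. Then $H$ has maximum degree at most $(\sigma+2\gamma+o(1))n$. So for some fixed $\eta>0$ and all large $n$, Proposition \ref{prop:key} applies with $z=x^{-2}$ for every $x\ge x_0$. Together with \eqref{eq:dual} and the two lemmas, this gives the following.

\begin{corollary}\label{cor:tame}
If $G$ is nearly regular and has minimum degree at least $D-2\gamma n$, then $W_t(G)\le(1+o(1))B_t$.
\end{corollary}

The last step removes both hypotheses, by showing that each vertex of low degree costs a constant factor.

\begin{lemma}\label{lem:low}
Let $t\in\{0,1\}$, and suppose that $W_t(G)\ge e^{-o(n)}B_t$. Then $G$ is nearly regular. Moreover, if $Y$ is the set of vertices of degree less than $D-\gamma n$, then
\[
W_t(G)\le(1+o(1))\,\beta^{|Y|}B_t,
\]
where $\beta<1$ is a constant depending only on $\gamma$.
\end{lemma}

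\subsection{Proof of Lemma \ref{lem:inner}}

Scale the zeros of $\mu(H,x)$ by $1/\sqrt n$, and let $\tau_n$ be the uniform probability measure on them. By Fact \ref{fact:HL}, it is supported on $[-2,2]$. We first show that $\tau_n$ converges weakly to the semicircle law of variance $\sigma$.

Fix $\xi>2$, and let $z=1/(\xi^2n)$. By \eqref{eq:Rbound}, all ratios $R$ lie in $[1,2]$. So does the number $\alpha=\xi h_\sigma(\xi)$, which satisfies $\alpha=(1-\sigma\alpha/\xi^2)^{-1}$. Choose a set $U$ of $n-o(n)$ vertices whose degrees in $H$ are $(\sigma+o(1))n$. Let $\varepsilon_j\le1$ be the maximum of $|R_{H-S}(v)-\alpha|$ over all sets $S$ with $|S|\le j$ and all $v\in U\setminus S$. By \eqref{eq:rec},
\[
R_{H-S}(v)-\alpha=\alpha R_{H-S}(v)\Big(z\sum_{u\sim v,\ u\notin S}R_{H-S-v}(u)-\frac{\sigma\alpha}{\xi^2}\Big).
\]
Hence, for each fixed $j$,
\[
\varepsilon_j\le\frac{4\sigma}{\xi^2}\,\varepsilon_{j+1}+o(1)\le\frac12\varepsilon_{j+1}+o(1).
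\]
It follows that $\varepsilon_0\to0$. By \eqref{eq:logder}, the Stieltjes transform of $\tau_n$ at $\xi$ is $\frac1{\xi n}\sum_vR_H(v)$, and this tends to $h_\sigma(\xi)$. As $\xi>2$ was arbitrary, the weak convergence follows.

Now let $g(\xi)=U_\sigma(\xi)-\xi^2/2$ and $\xi_*=(1-\sigma)^{-1/2}$. On $(0,2\sqrt\sigma)$ we have $g'(\xi)=\xi(\frac1{2\sigma}-1)>0$. Beyond that interval, $g'(\xi)=h_\sigma(\xi)-\xi$ is decreasing and vanishes at $\xi_*$. So $g$ is strictly increasing on $(0,\xi_*]$. Also $g(\xi_*)=\frac12\log\frac{1-\sigma}e$, by \eqref{eq:g} and \eqref{eq:saddle} in the appendix. Therefore
\[
B_t=n^{n/2}e^{ng(\xi_*)+o(n)}.
\]

Since the zeros are real, for each fixed $y>0$ we have
\[
\frac1n\log\frac{|\mu(H,\xi\sqrt n)|}{n^{n/2}}\le\int\log|\xi+iy-\zeta|\,d\tau_n(\zeta).
\]
The right side converges to $U_\sigma(\xi+iy)$, uniformly for $\xi\in[0,\xi_0]$. As $y\downarrow0$, these continuous functions decrease to $U_\sigma(\xi)$. By compactness, the maximum of $U_\sigma(\xi+iy)-\xi^2/2$ over $[0,\xi_0]$ then decreases to $g(\xi_0)$. Finally, $\kappa_t(x)\le e^{-x^2/2+O(\sqrt n)}$ on $[0,x_0]$. So our integral is at most $n^{n/2}e^{ng(\xi_0)+o(n)}$, and $g(\xi_0)<g(\xi_*)$. \done

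\subsection{Proof of Lemma \ref{lem:low}}

We begin with near regularity. For $1\le k\le n$ and large $n$, Stirling's formula gives $(k!)^{1/k}\le(k+\sqrt n)/e$. Put $y_v=(d_G(v)+\sqrt n)/D$. By Fact \ref{fact:KL}, every set $S$ of vertices has
\[
\perf(G-S)\le\prod_{v\notin S}(Dy_v/e)^{1/2}\le(D/e)^{n/2}\prod_vy_v^{1/2},
\]
where we used that each $Dy_v/e\ge1$.

Now $W_0(G)=\perf(G)$ and $W_1(G)=\sum_S\perf(G-S)$. In the latter sum, the sets with $|S|\ge n/\sqrt{\log n}$ contribute at most $2^nn^{n/2}e^{-n\sqrt{\log n}/2}=o(W_1(G))$, and there are only $e^{o(n)}$ other sets. So for both values of $t$, our assumption implies $\sum_v\log y_v\ge-o(n)$. The $y_v$ have mean $1+o(1)$, and hence
\[
\sum_v(y_v-1-\log y_v)=o(n).
\]
The summands are nonnegative and vanish only at $y_v=1$. Thus $G$ is nearly regular, and in particular $|Y|=o(n)$.

For the second statement, classify the matchings of $G$ by the set $\pi$ of their edges which meet $Y$. Let $V(\pi)$ be the set of vertices covered by $\pi$, and let $X_\pi=Y\cup V(\pi)$. Then
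\begin{equation}\label{eq:split}
W_t(G)=\sum_\pi t^{|Y\setminus V(\pi)|}\,W_t(G-X_\pi).
\end{equation}
If $t=0$, then only those $\pi$ which cover $Y$ contribute, and for them $G-X_\pi$ has even order.

Write $k=|X_\pi|\le2|Y|$. The graph $G-X_\pi$ has $n'=n-k$ vertices and
\[
m'=m-\sum_{v\in X_\pi}d_G(v)+O(k^2)
\]
edges. It is nearly regular, with average degree $D+o(n)$ and minimum degree at least $D-\gamma n-o(n)$. So Corollary \ref{cor:tame} gives $W_t(G-X_\pi)\le(1+o(1))B_t(n',m')$. This is uniform in $\pi$, since we may apply the corollary to the worst $\pi$ for each $n$.

We now compare $B_t(n',m')$ with $B_t(n,m)$. Apart from a factor which is a positive continuous function of $\rho\in[0,1)$, the quantity $B_t(n,m)$ equals $e^{\Lambda(n,m)}$, where
\[
\Lambda(n,m)=\frac n2\log\frac{2m}{en}+\frac{tn^{3/2}}{\sqrt{2m}}.
\]
On the segment from $(n,m)$ to $(n',m')$, we have $\partial_n\Lambda=\frac12\log D-1+o(1)$ and $\partial_m\Lambda=(1+o(1))/D$. Therefore, with $\omega_v=e^{1-d_G(v)/D}$,
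\begin{equation}\label{eq:ratio}
W_t(G-X_\pi)\le(1+o(1))\,e^{o(|Y|)}\,B_t(n,m)\prod_{v\in X_\pi}\frac{\omega_v}{\sqrt D}.
\end{equation}

It remains to sum over $\pi$. Each $\omega_v$ is at most $e$, and all but $o(n)$ of them are $1+o(1)$. First fix the set $\pi_0$ of edges of $\pi$ inside $Y$. Each of these edges contributes a factor of at most $e^2/D$ to the product in \eqref{eq:ratio}. Every other $v\in Y$ is either uncovered or matched to a neighbor outside $Y$. Writing $y=d_G(v)/D\le1-\gamma$, the total weight of its options is at most
\[
\frac{t\,\omega_v}{\sqrt D}+\frac{\omega_v}D\sum_{u\sim v}\omega_u\ \le\ ye^{1-y}+o(1)\ \le\ \beta_0,
\]
where $\beta_0$ is any constant with $(1-\gamma)e^\gamma<\beta_0<1$. So \eqref{eq:split} and \eqref{eq:ratio} give
\[
\frac{W_t(G)}{B_t}\le(1+o(1))\,e^{o(|Y|)}\beta_0^{|Y|}\sum_{\pi_0}\Big(\frac{e^2}{\beta_0^2D}\Big)^{|\pi_0|}.
\]
The last sum is at most $\exp\big(e^2|Y|^2/(\beta_0^2D)\big)=e^{o(|Y|)}$. Hence any $\beta\in(\beta_0,1)$ will do. \done

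\subsection{Proof of Theorem \ref{thm:asymp}}

Part (i) is immediate from Lemma \ref{lem:low}, since a sequence of counterexamples would satisfy its hypothesis.

For part (iii), let $a=\lfloor n/r\rfloor$. The complement $H$ of $T_r(n)$ is a union of cliques of sizes $a$ and $a+1$, so $T_r(n)$ is nearly regular. By \eqref{eq:clique}, $Z_H=\Phi_{a-1}^{n_1}\Phi_a^{n_2}$, where $n_1+n_2=n$ and $n_1(a-1)+n_2a=nd$. Lemma \ref{lem:expand} in the appendix shows that, up to an error $O(z^2)$, the quantity $\log\Phi_d(z)$ is a function of $d$ with second derivative $O(z^2)$. Hence
\[
Z_H(z)=e^{O(nz^2)}\Phi_d(z)^n=(1+o(1))\Phi_d(z)^n,
\]
uniformly for $z\le x_0^{-2}$. Now \eqref{eq:dual} and Lemmas \ref{lem:outer} and \ref{lem:inner} give $W_t(T_r(n))=(1+o(1))B_t$. This argument also covers $K_n=T_n(n)$, and all $t\in[1,2]$.

For part (ii), we only need a lower bound. Let $p=m/\binom n2=D/(n-1)$, and choose $G$ uniformly among the graphs with $m$ edges on a fixed set of $n$ vertices. A given $k$-edge matching lies in $G$ with probability at least
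\[
p^k(1-k/m)^k\ \ge\ p^k(1-2/n)^{n/2}\ \ge\ p^k/4.
\]
So for $t\in\{0,1\}$, the expectation of $W_t(G)$ is at least $\frac14p^{n/2}W_{t/\sqrt p}(K_n)$. By the previous paragraph, this is $\Theta\big((D/e)^{n/2}e^{tn/\sqrt D}\big)=\Theta(B_t)$. \done

\section{Exact result for Tur\'an graphs}\label{sec:exact}

We first treat the case when $r$ divides $n$. Our asymptotic estimates have a relative error $o(1)$, whereas Proposition \ref{prop:key} only gains a factor of $1-\Omega(n^{-3})$. This does no harm, because we compare the integrands directly, and the only part of the integral which we discard is exponentially small.

\pf{Proof of Theorem \ref{thm:exact}}
The ``only if'' direction follows from Proposition \ref{prop:fail}(i), which is proved below. Suppose that the other direction fails. Then for some $t\in\{0,1\}$ there is a sequence with $n\to\infty$, $r\mid n$ and $r\ge3$, along which some graph $G\not\cong T_r(n)$ of the same order and size has $W_t(G)\ge W_t(T_r(n))$. Here $d=n/r-1$ is an integer. Passing to a subsequence, we may assume that $d/n\to\sigma\le1/3$.

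By Theorem \ref{thm:asymp}(iii), $W_t(G)\ge(1-o(1))B_t$. Lemma \ref{lem:low} then shows that $G$ is nearly regular, and that $Y$ is empty for large $n$. Thus $G$ has minimum degree at least $D-\gamma n$, and Proposition \ref{prop:key} applies to its complement $H$ with $z=x^{-2}$, for all $x\ge x_0$.

Let $H^*$ be the complement of $T_r(n)$. By \eqref{eq:clique}, $\mu(H^*,x)=x^n\Phi_d(x^{-2})^n$. Since $H$ is not a union of copies of $K_{d+1}$, for all $x\ge x_0$ we have
\[
\mu(H^*,x)-\mu(H,x)\ \ge\ \big(1-e^{-1/(6x^6)}\big)\,x^n\Phi_d(x^{-2})^n.
\]
The right side is always positive, and its first factor is $\Omega(n^{-3})$ on $[x_0,2\sqrt n]$. Integrate against $\kappa_t$, using Lemma \ref{lem:outer} on that interval, and Lemma \ref{lem:inner} for both graphs on $[0,x_0]$. This gives
\[
W_t(T_r(n))-W_t(G)\ \ge\ \big(\Omega(n^{-3})-e^{-\Omega(n)}\big)B_t\ >\ 0
\]
for large $n$, a contradiction. \done

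When $r$ does not divide $n$, the required graphs are obtained by moving a single edge. We use the identity
\begin{equation}\label{eq:edge}
\mu(F+uv,x)=\mu(F,x)-\mu(F-u-v,x),
\end{equation}
which holds whenever $u$ and $v$ are distinct nonadjacent vertices of $F$.

\pf{Proof of Proposition \ref{prop:fail}}
The complement $H^*$ of $T_r(n)$ consists of $b$ copies of $K_{a+1}$ and $r-b$ copies of $K_a$, where $a\ge2$. Let $uv$ be an edge in a copy of $K_{a+1}$, and let $F$ be obtained from $H^*$ by deleting this edge.

For part (i), let $w$ lie in a copy of $K_a$, and put $H=F+uw$. The graphs $F-u-v$ and $F-u-w$ are isomorphic, as in each of them the two cliques involved have become $K_{a-1}\cup K_a$. By \eqref{eq:edge}, $H$ and $H^*$ have the same matching polynomial. By \eqref{eq:dual}, their complements have the same polynomial $W_t$. However, $H$ is not a union of cliques, because $w$ has a neighbor which is not adjacent to $u$.

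For part (ii), let $w$ and $w'$ lie in two different copies of $K_a$, and put $H=F+ww'$. Let $J$ be the union of the remaining $r-3$ cliques, and write $\mu_j=\mu(K_j,x)$. By \eqref{eq:edge}, $K_{a+1}$ with one edge deleted has matching polynomial $\mu_{a+1}+\mu_{a-1}$. Therefore
\begin{align*}
\mu(H,x)-\mu(H^*,x)&=\mu(F-u-v,x)-\mu(F-w-w',x)\\
&=\mu(J,x)\,\mu_{a-1}\big(\mu_a^2-\mu_{a+1}\mu_{a-1}-\mu_{a-1}^2\big).
\end{align*}
Let $P_j=\mu_j^2-\mu_{j+1}\mu_{j-1}$. The recurrence $\mu_{j+1}=x\mu_j-j\mu_{j-1}$ gives $P_1=\mu_0^2$ and $P_j=\mu_{j-1}^2+(j-1)P_{j-1}$. So the last factor above equals $\sum_{j=0}^{a-2}\frac{(a-1)!}{j!}\mu_j^2$.

Let $G$ be the complement of $H$, and let $G_j$ be the complement of the disjoint union $J\cup K_{a-1}\cup K_j\cup K_j$. The first integral in \eqref{eq:dual} now yields
\[
W_t(G)-W_t(T_r(n))=\sum_{j=0}^{a-2}\frac{(a-1)!}{j!}\,W_t(G_j).
\]
This is positive for $t=1$. For $t=0$, note that $G_{a-2}$ is a complete multipartite graph on $n-6$ vertices. Its parts have size at most $n/3+1\le(n-6)/2$, so it has a perfect matching when $n$ is even. \done

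\section{Concluding remarks}

\begin{itemize}
\item Theorem \ref{thm:asymp} gives the order of magnitude of the maxima at every density above $1/2$. It identifies the leading constant only at the sizes of Tur\'an graphs, and we have not determined it elsewhere. Proposition \ref{prop:key} suggests that the complement of an extremal graph should consist mostly of cliques. The difficulty is to find the best structure on the leftover vertices.

\item We do not know the extremal graphs of the same order and size as $T_r(n)$ when $r\nmid n$. In particular, for $n\equiv-1\pmod r$, Proposition \ref{prop:fail} leaves open whether $T_r(n)$ is one of several extremal graphs when $n$ is large. It need not be for small $n$: the graph $T_3(8)$ has $36$ perfect matchings, while the maximum is $37$ \cite{AAFMT}.

\item It would be interesting to decide whether, for $r\mid n$ and large $n$, the graph $T_r(n)$ maximizes the number of $k$-edge matchings for every $k$ simultaneously. Our proof also gives no explicit value for $n_0$, because it passes to subsequences.
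\end{itemize}

\appendix
\section{Routine verifications}

For $0\le y<1/4$, let $\theta=\theta(y)\in[0,1)$ be the solution of $y=\theta/(1+\theta)^2$, and define
\[
\psi(y)=\frac\theta2-\log(1+\theta),\qquad\chi(y)=\frac{-\log(1-\theta)-\theta}{2y},
\]
with $\chi(0)=0$. Both functions are analytic on $[0,1/4)$.

\begin{lemma}\label{lem:expand}
Fix $\eta>0$. Uniformly for $d\ge0$ and $0<z\le1$ with $zd\le1/4-\eta$,
\[
\log\Phi_d(z)=\psi(zd)+z\chi(zd)+O(z^2).
\]
\end{lemma}

\pf{Proof}
The case $d=0$ is trivial. Otherwise let $\theta=\theta(zd)$, which is bounded away from $1$, and let $\alpha=1+\theta$. Then $\alpha=(1-zd\alpha)^{-1}$ and $\theta=zd\alpha^2$. The differences $e_i=\alpha-\alpha_i$ lie in $[0,1]$, and satisfy
\[
e_i=z\alpha\alpha_i\big(d\,e_{i+1}+\min\{i,d\}\,\alpha_{i+1}\big).
\]
In particular $e_i\le\theta e_{i+1}+8zi$, so $e_i=O(z(i+1))$. Substituting this back, we obtain
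\[
e_i=\theta e_{i+1}+z\alpha^3\min\{i,d\}+O\big(z^2(i+1)^2\big).
\]
For $i>d$ we have $\theta\le4zi$, and so $\sum_{i>d}i\theta^i=O(z)$. Iterating the last display therefore gives
\[
e_0=z\alpha^3\sum_{i\ge0}i\theta^i+O(z^2)=\frac{\theta^2(1+\theta)}{d(1-\theta)^2}+O(z^2).
\]
Now insert $\alpha_0-1=\theta-e_0$ in the definition of $\Phi_d$. The variable of integration has logarithmic derivative $\frac{1-\theta}{\theta(1+\theta)}$ with respect to $\theta$, so
\[
\log\Phi_d(z)=-\frac12\int_0^\theta\frac{1-\zeta}{1+\zeta}\,d\zeta+\frac1{2d}\int_0^\theta\frac\zeta{1-\zeta}\,d\zeta+O(z^2),
\]
as required. \done

\pf{Proof of Lemma \ref{lem:outer}}
Let $s=d/n$ and $x=\xi\sqrt n$. By Lemma \ref{lem:expand}, uniformly for $\xi\ge\xi_0$,
\[
x^n\Phi_d(x^{-2})^ne^{-x^2/2}=n^{n/2}\exp\Big(ng_s(\xi)+\xi^{-2}\chi(s/\xi^2)+O(1/n)\Big),
\]
where $g_s(\xi)=\log\xi+\psi(s/\xi^2)-\xi^2/2$. Write $h=h_s(\xi)$, so that $sh^2-\xi h+1=0$. Then $\theta(s/\xi^2)=sh^2=\xi h-1$, and
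\[
g_s=-\log h+\frac{sh^2-\xi^2}2,\qquad g_s'=h-\xi,\qquad g_s''=-1-\frac{h^2}{1-sh^2}\le-1.
\]
Comparing derivatives, and the behavior as $\xi\to\infty$, we see that
\begin{equation}\label{eq:g}
g_s(\xi)=U_s(\xi)-\xi^2/2\qquad(\xi>2\sqrt s).
\end{equation}
The maximum is at $\xi_*=(1-s)^{-1/2}$, where $h=\xi_*$. For large $n$ this point lies in $(\xi_0,2)$, and is bounded away from both ends. Writing $\theta_*=s/(1-s)$, we have
\begin{equation}\label{eq:saddle}
\begin{gathered}
g_s(\xi_*)=\frac12\log\frac{1-s}e,\qquad g_s''(\xi_*)=-\frac2{1-\theta_*},\\
\xi_*^{-2}\chi(s/\xi_*^2)=-\frac{\log(1-\theta_*)}{2s}-\frac1{2(1-s)}.
\end{gathered}
\end{equation}
(For $s=0$, expressions of this kind are interpreted by continuity.)

Recall that $\kappa_0=2\phi$, and note that $\kappa_t(x)=(1+o(1))\phi(x)e^{tx-t^2/2}$ for $t\ge1$ and $x\ge x_0$. Let $c_0=2$, and $c_t=1$ for $t\ge1$. Substitute $x=x_*+y$, where $x_*=\xi_*\sqrt n$. The bound $g_s''\le-1$ justifies dominated convergence, and
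\[
\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty e^{-y^2/(1-\theta_*)+ty}\,dy=\sqrt{\frac{1-\theta_*}2}\;e^{t^2(1-\theta_*)/4}.
\]
So with either upper limit, our integral is asymptotic to
\[
\frac{c_t}{\sqrt2}\Big(\frac{n(1-s)}e\Big)^{n/2}e^{-1/(2(1-s))}\,(1-\theta_*)^{-1/(2\theta_*)}\,e^{tx_*-t^2(1+\theta_*)/4}.
\]
Finally, $n(1-s)=D+1$. Hence $(n(1-s))^{n/2}e^{-1/(2(1-s))}=(1+o(1))D^{n/2}$. Also $\theta_*=\rho+o(1)$, $1+\rho=n/D$, and $x_*=n/\sqrt D+o(1)$. Comparison with \eqref{eq:B} completes the proof. \done

\begin{thebibliography}{99}
\bibitem{AAFMT} M.~Aaghabali, S.~Akbari, S.~Friedland, K.~Markstr\"om and Z.~Tajfirouz, Upper bounds on the number of perfect matchings and directed 2-factors in graphs with given number of vertices and edges, \emph{European J. Combin.} 45 (2015), 132--144.
\bibitem{AF} N.~Alon and S.~Friedland, The maximum number of perfect matchings in graphs with a given degree sequence, \emph{Electron. J. Combin.} 15 (2008), N13.
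\bibitem{AGZ} G.~Anderson, A.~Guionnet and O.~Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
\bibitem{BC} M.~Borb\'enyi and P.~Csikv\'ari, Matchings in regular graphs: minimizing the partition function, arXiv:2006.16815.
\bibitem{Br} L.~M.~Br\'egman, Some properties of nonnegative matrices and their permanents, \emph{Soviet Math. Dokl.} 14 (1973), 945--949.
\bibitem{Ch} C.-S.~Cheng, Maximizing the total number of spanning trees in a graph: two related problems in graph theory and optimum design theory, \emph{J. Combin. Theory Ser. B} 31 (1981), 240--248.
\bibitem{DJPR} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts, Independent sets, matchings, and occupancy fractions, \emph{J. London Math. Soc.} 96 (2017), 47--66.
\bibitem{Go} C.~D.~Godsil, Hermite polynomials and a duality relation for matchings polynomials, \emph{Combinatorica} 1 (1981), 257--262.
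\bibitem{GKS} D.~Gross, N.~Kahl and J.~T.~Saccoman, Graphs with the maximum or minimum number of 1-factors, \emph{Discrete Math.} 310 (2010), 687--691.
\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, Theory of monomer-dimer systems, \emph{Comm. Math. Phys.} 25 (1972), 190--232.
\bibitem{Hos} H.~Hosoya, Topological index, \emph{Bull. Chem. Soc. Japan} 44 (1971), 2332--2339.
\bibitem{KR} L.~Keough and A.~J.~Radcliffe, Graphs with the fewest matchings, \emph{Combinatorica} 36 (2016), 703--723.
\bibitem{KM} N.~A.~Kuz'min and D.~S.~Malyshev, A new proof of a result concerning a complete description of $(n,n+2)$-graphs with maximum value of the Hosoya index, \emph{Math. Notes} 111 (2022).
\bibitem{MW} B.~D.~McKay and I.~M.~Wanless, Maximising the permanent of $(0,1)$-matrices and the number of extensions of Latin rectangles, \emph{Electron. J. Combin.} 5 (1998), R11.
\bibitem{MV} D.~Mubayi and J.~Verstra\"ete, Counting trees in graphs, \emph{Electron. J. Combin.} 23 (2016), P3.39.
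\bibitem{PR} L.~Petingi and J.~Rodriguez, A new technique for the characterization of graphs with a maximum number of spanning trees, \emph{Discrete Math.} 244 (2002), 351--373.
\bibitem{WG} S.~Wagner and I.~Gutman, Maxima and minima of the Hosoya index and the Merrifield--Simmons index, \emph{Acta Appl. Math.} 112 (2010), 323--346.
\end{thebibliography}

\end{document}
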